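\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The commutator-loop uncertainty relation and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maccone-Pati uncertainty relation bounds the sum of the variances of two
observables $A$ and $B$ from below. It needs an auxiliary vector adapted to the
state, and its bound can be positive when $A$ and $B$ commute. We prove that
$\Var(A)+\Var(B)\ge\langle W_t\rangle$ for every state and every $t>0$, where
$W_t$ is an explicit operator built only from the group commutators of $e^{ipA}$
and $e^{iqB}$. This bound vanishes exactly on the span of the common
eigenvectors. Its minimum converges to the optimal state-independent bound as
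$t\to\infty$, at a rate that does not depend on the dimension. It also leads to
a bound that, for the same auxiliary vector, is never smaller than those of
Maccone and Pati and can be strictly larger. We then prove a converse: in
dimension $n$, some state has $\Var(A)+\Var(B)\le(8/n)\tr|[A,B]|$. The
normalized trace norm here cannot be replaced by a normalized Schatten
quasi-norm of smaller index.
\\
\textbf{Keywords:} Quantum mechanics, uncertainty relations, commutators
\end{abstract}
\maketitle

\section{Introduction}

Most doubtful predictions can be improved with a better instrument or a more
careful preparation. Quantum mechanics sets a limit to this. If two observables
have no common eigenvector, no preparation makes both of them sharp. A
preparation uncertainty relation should say how large the unavoidable spread is,
and it should trace that spread to the failure of the observables to commute.

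The Heisenberg-Robertson-Schr\"odinger uncertainty relation (HRSUR)
\cite{Heisenberg,Robertson,Schrodinger} does so through the mean value of the
commutator. It becomes trivial in an eigenstate of either observable. Maccone
and Pati \cite{MP} answered this triviality problem with a relation for the sum
of the variances (MPUR), of which Maziero \cite{Maziero} gave a short proof. The
MPUR involves a vector orthogonal to the state, and its strength depends on how
that vector is chosen \cite{Urbanowski,CIL}.

Later work has taken several directions. Cerjan, Ismert, and Loring \cite{CIL}
replaced the auxiliary vector by the least singular value of an operator
centered at the means of the observables. Like the MPUR, their bounds can be
positive for commuting observables. Kimura and collaborators
\cite{Kimura,Yamashita} added to the HRSUR sharp terms that involve norms of the
commutator. These terms detect noncommutativity in every full-rank state, but
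they vanish in all pure states. Bong \emph{et al.} \cite{Bong} used an
uncertainty relation for unitary operators to bound out-of-time-order
correlators. The optimal state-independent bound can be approximated by
algorithms with guaranteed error \cite{SDW,SZ}, or estimated through an
eigenvalue problem on a larger space \cite{GMR}. Those methods do not express it
through commutators.

Here we obtain a bound that is made of commutators alone, that is positive in
every state outside the span of the common eigenvectors, and that reaches the
optimal state-independent value. We know of no earlier relation with all three
properties. We also show that the optimal value is at most eight times the mean
singular value of the commutator. Two ideas are borrowed from other fields. The
first is the averaging of phases over Brownian paths, which underlies the
diamagnetic inequality \cite{Simon} and recent estimates for magnetic
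Schr\"odinger operators \cite{HQS}. The second is Osborn's formula for the
density of an instanton \cite{Osborn,Dorey}. We prove what we need from both.

Section~\ref{sec:MP} recalls the MPUR and its limitations. The new relation is
stated and proved in Sec.~\ref{sec:loop}, and its converse in
Sec.~\ref{sec:converse}. Two examples follow in Sec.~\ref{sec:examples}, and
Sec.~\ref{sec:final} lists what remains open.

\section{Maccone-Pati uncertainty relation and its limitations}
\label{sec:MP}

Let $A$ and $B$ be Hermitian operators on a Hilbert space of finite dimension
$n$, and let $\langle X\rangle=\tr(\rho X)$ be the mean of $X$ in a pure or mixed
state $\rho$. We write
\begin{equation}
S=\Var(A)+\Var(B),\qquad m=\min_\rho S .
\end{equation}
Thus $m$ is the optimal state-independent bound. The minimum is attained on a
pure state, and $m=0$ exactly when $A$ and $B$ have a common eigenvector. We use
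$\|X\|$ for the operator norm, $\|X\|_2$ for the Hilbert-Schmidt norm, and
$|X|=(X^\dagger X)^{1/2}$.

For $z=(x,y)\in\mathbb R^2$ define
\begin{equation}
H(z)=(A-x)^2+(B-y)^2 .
\end{equation}
If $z_\rho=(\langle A\rangle,\langle B\rangle)$, then
$\langle H(z)\rangle=S+|z-z_\rho|^2$. This gives the known formulas
\cite{SDW,CIL}
\begin{equation}
S=\langle H(z_\rho)\rangle,\qquad m=\min_z\lambda_{\min}(H(z)),
\label{eq:SH}
\end{equation}
where $\lambda_{\min}$ is the least eigenvalue.

For a pure state $|\xi\rangle$ and a unit vector $|\xi_\perp\rangle$ orthogonal
to it, the MPUR reads $S\ge\max(L_1,L_2)$, with
\begin{align}
L_1&=\max_\pm\ 2^{-1}|\langle\xi|(A\pm B)|\xi_\perp\rangle|^2,\\
L_2&=\max_\pm\big\{\pm i\langle[A,B]\rangle
+|\langle\xi|(A\pm iB)|\xi_\perp\rangle|^2\big\}.
\end{align}
The second bound comes from the identity \cite{MP}
\begin{equation}
S=\pm i\langle[A,B]\rangle
+\big\|(A\mp iB-\langle A\mp iB\rangle)|\xi\rangle\big\|^2 .
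\label{eq:MPid}
\end{equation}
Dropping the last term leaves the sum form of the HRSUR,
$S\ge|\langle[A,B]\rangle|$.

This identity shows the first limitation. If $|\xi_\perp\rangle$ is parallel to
the vector in Eq.~(\ref{eq:MPid}), then $L_2=S$, so the MPUR only restates the
quantity to be bounded. A uniformly random $|\xi_\perp\rangle$ recovers on
average a fraction $1/(n-1)$ of the last term. For $n\ge4$ one can even take
$|\xi_\perp\rangle$ orthogonal to $A|\xi\rangle$ and $B|\xi\rangle$, and then
nothing is gained over the HRSUR. In particular, the MPUR offers no estimate of
$m$ short of solving the original minimization.

The second limitation is that a positive bound does not certify
incompatibility. Take both $A$ and $B$ equal to the Pauli matrix $\sigma_3$, and
let $|\xi\rangle$ be an eigenvector of $\sigma_1$. Then $L_1=L_2=2$, although
the observables are identical. The bounds $\lambda_{\min}(H(z_\rho))$ and
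$|\langle[A,B]\rangle|+s_{\min}(A+iB-\langle A+iB\rangle)^2$ of Ref.~\cite{CIL},
with $s_{\min}$ the least singular value, also equal $2$ in this case.

\section{Commutator-loop uncertainty relation}
\label{sec:loop}

For $t>0$ define the positive definite operator $\Omega_t$ and the Hermitian
operator $W_t$ by
\begin{equation}
\Omega_t=\frac t\pi\int_{\mathbb R^2}e^{-tH(z)}\,d^2z,
\qquad W_t=-\frac1t\log\Omega_t .
\label{eq:def}
\end{equation}
Neither depends on the state. The commutator-loop uncertainty relation (CLUR)
says that, for every pure or mixed state and every $t>0$,
\begin{equation}
\Var(A)+\Var(B)\ge\langle W_t\rangle .
\label{eq:CLUR}
\end{equation}
It has the following four properties.

\emph{(i) The bound is made of commutators.} Let $a_1,b_1,\dots,a_N,b_N$ be
independent centered Gaussian variables of variance $2t/N$. Put
$p_j=a_1+\dots+a_j$ and $q_j=b_1+\dots+b_j$, with $p_0=q_0=0$, and let
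\begin{equation}
U_N=e^{ia_1A}e^{ib_1B}\cdots e^{ia_NA}e^{ib_NB}.
\end{equation}
Then $\Omega_t$ is an average over closed loops,
\begin{equation}
\Omega_t=\lim_{N\to\infty}\E\,[\,U_N\mid p_N=q_N=0\,].
\label{eq:loop}
\end{equation}
For a closed loop, $U_N$ is a product of the group commutators
$\Gamma(p,q)=e^{ipA}e^{iqB}e^{-ipA}e^{-iqB}$:
\begin{equation}
U_N=\prod_{j=1}^N\Gamma(p_{j-1},q_{j-1})\,\Gamma(p_j,q_{j-1})^{-1},
\label{eq:prod}
\end{equation}
with $j$ increasing from left to right. In particular, $\Omega_t\le\I$ and
$W_t\ge0$.

\emph{(ii) The bound vanishes only where the observables are compatible.} Let
$\mathcal C$ be the span of the common eigenvectors of $A$ and $B$. For every
$t>0$,
\begin{equation}
\ker W_t=\mathcal C .
\label{eq:kernel}
\end{equation}
Hence $\langle W_t\rangle=0$ if and only if the state is supported in
$\mathcal C$, which is the largest invariant subspace on which $A$ and $B$
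commute.

\emph{(iii) The bound reaches the optimal state-independent value.} If $m>0$ and
$t\ge1/m$, then
\begin{equation}
m-\frac{1+\log(tm)}{t}\le\lambda_{\min}(W_t)\le m .
\label{eq:opt}
\end{equation}
If $m=0$, then $\lambda_{\min}(W_t)=0$. In both cases
$m=\lim_{t\to\infty}\lambda_{\min}(W_t)$. The relative error in
Eq.~(\ref{eq:opt}) depends only on $tm$, and not on the dimension or the norms
of the observables.

\emph{(iv) The bound improves the MPUR.} Given $|\xi\rangle$ and
$|\xi_\perp\rangle$, put $a_\perp=\langle\xi|A|\xi_\perp\rangle$ and
$b_\perp=\langle\xi|B|\xi_\perp\rangle$. Let $A'$ and $B'$ be the compressions of
$A$ and $B$ to the orthogonal complement of $|\xi_\perp\rangle$, and let $W'_t$
be the operator (\ref{eq:def}) for this pair. Then
\begin{equation}
S\ge L_3:=|a_\perp|^2+|b_\perp|^2
+\max\big(|\langle[A',B']\rangle|,\langle W'_t\rangle\big)\ge\max(L_1,L_2).
\label{eq:L3}
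\end{equation}
The last inequality is strict exactly when
$\langle W_t'\rangle>|\langle[A',B']\rangle|$. For instance, if the matrices and
vectors are real, then $\langle[A',B']\rangle=0$. By (ii), the improvement is
then strict for every $t$, unless $|\xi\rangle$ lies in the span of the common
eigenvectors of $A'$ and $B'$.

\subsection{Proof of the lower bound in the CLUR}

We use the operator concavity of the logarithm \cite{Bhatia}: for a random
positive definite matrix $M$ with $M$ and $\log M$ integrable,
$\log\E M\ge\E\log M$. Fix $z_0=(x_0,y_0)$. For $h\in\mathbb R^2$ let
\begin{equation}
J(h)=H(z_0+h)-|h|^2=H(z_0)-2h_1(A-x_0)-2h_2(B-y_0).
\end{equation}
Let $\E_h$ denote the average with density $(t/\pi)e^{-t|h|^2}$. Then
\begin{align}
\log\Omega_t&=\log\E_h\,e^{-tJ(h)}\label{eq:a}\\
&\ge-t\,\E_h\,J(h)\label{eq:b}\\
&=-tH(z_0).\label{eq:c}
\end{align}
Equation (\ref{eq:a}) is the change of variable $z=z_0+h$ in
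Eq.~(\ref{eq:def}). Inequality (\ref{eq:b}) is operator concavity, and
Eq.~(\ref{eq:c}) holds because $h$ has mean zero. Thus $W_t\le H(z_0)$ for every
$z_0$. Choosing $z_0=z_\rho$ and using Eq.~(\ref{eq:SH}) proves
Eq.~(\ref{eq:CLUR}).

\subsection{Proof of the commutator representation}

By the Lie product formula \cite{Bhatia}, $e^{-tH(z)}$ is the limit as
$N\to\infty$ of
\begin{equation}
P_N(z)=\big(e^{-t(A-x)^2/N}e^{-t(B-y)^2/N}\big)^N .
\end{equation}
For all $N$, the norm of $P_N(z)$ is at most
$\exp[-t(|x|-\|A\|)_+^2-t(|y|-\|B\|)_+^2]$, which is integrable over the plane.
Since $e^{-t(A-x)^2/N}=\E\,e^{ia_j(A-x)}$, and likewise for $B$,
\begin{equation}
P_N(z)=\E\big[U_Ne^{-i(xp_N+yq_N)}\big]
=\int\frac{e^{-|k|^2/4t}}{4\pi t}\,
\E\,[\,U_N\mid(p_N,q_N)=k\,]\,e^{-ik\cdot z}\,d^2k .
\end{equation}
The conditional mean is continuous in $k$, because conditioning replaces $a_j$
by $a_j+(k_1-p_N)/N$ and $b_j$ by $b_j+(k_2-q_N)/N$. Fourier inversion and
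dominated convergence now give
\begin{equation}
R_t(k):=e^{|k|^2/4t}\,\frac t\pi\int e^{-tH(z)}e^{ik\cdot z}\,d^2z
=\lim_{N\to\infty}\E\,[\,U_N\mid(p_N,q_N)=k\,].
\label{eq:R}
\end{equation}
The case $k=0$ is Eq.~(\ref{eq:loop}). Because $U_N$ is unitary, we also obtain
\begin{equation}
\|R_t(k)\|\le1,\qquad 0<\Omega_t\le\I .
\label{eq:dia}
\end{equation}
This is the matrix counterpart of the diamagnetic inequality.

To prove Eq.~(\ref{eq:prod}), put $g_j=e^{ip_jA}e^{iq_jB}$. Direct
multiplication gives
\begin{equation}
g_{j-1}\,e^{ia_jA}e^{ib_jB}\,g_j^{-1}
=\Gamma(p_{j-1},q_{j-1})\,\Gamma(p_j,q_{j-1})^{-1}.
\end{equation}
The product of the left sides telescopes to $g_0U_Ng_N^{-1}$, and $g_0=g_N=\I$
for a closed loop.

\subsection{Proof of optimality and of the vanishing condition}

Applying the CLUR to a minimizing state gives $0\le\lambda_{\min}(W_t)\le m$.
For the lower estimate, let $m>0$ and $0<s\le t$. By Eq.~(\ref{eq:SH}),
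$H(z)\ge m\I$, so $e^{-tH(z)}\le e^{-(t-s)m}e^{-sH(z)}$. Integrating over $z$ and
using $\Omega_s\le\I$, we get $\Omega_t\le(t/s)e^{-(t-s)m}\I$. The choice
$s=1/m$ yields
\begin{equation}
\Omega_t\le tm\,e^{1-tm}\,\I\qquad(t\ge1/m),
\label{eq:decay}
\end{equation}
which proves Eq.~(\ref{eq:opt}).

We turn to Eq.~(\ref{eq:kernel}). Both $\mathcal C$ and $\mathcal C^\perp$ are
invariant under $A$ and $B$, hence under $\Omega_t$. On a common eigenvector the
integral in Eq.~(\ref{eq:def}) is a normalized Gaussian, so $\Omega_t=\I$ on
$\mathcal C$. On $\mathcal C^\perp$ there is no common eigenvector.
Equation~(\ref{eq:decay}), applied to the restricted pair, shows that
$\Omega_t\to0$ on $\mathcal C^\perp$ as $t\to\infty$. It is therefore enough to
show that a unit vector fixed by one $\Omega_t$ is fixed by all of them.

Plancherel's theorem applied to Eq.~(\ref{eq:R}) gives
\begin{equation}
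\Omega_{2t}=\int\frac{e^{-|k|^2/2t}}{2\pi t}\,R_t(k)^\dagger R_t(k)\,d^2k .
\end{equation}
The weight is a probability density, and $R_t(k)$ is a contraction that depends
continuously on $k$. So $\Omega_{2t}|\xi\rangle=|\xi\rangle$ forces
$\|R_t(k)|\xi\rangle\|=1$ for all $k$. Taking $k=0$ and using
$0<\Omega_t\le\I$, we find $\Omega_t|\xi\rangle=|\xi\rangle$. By iteration, a
vector fixed by $\Omega_t$ is fixed by every $\Omega_{t/2^j}$.

Finally, the substitution $z=\zeta/s$ gives
\begin{equation}
\Omega_{s^2}=\frac1\pi\int e^{-|\zeta|^2}
\exp\big[2s(\zeta_1A+\zeta_2B)-s^2(A^2+B^2)\big]\,d^2\zeta ,
\end{equation}
which extends to an entire function of $s$. The zeros of
$\Omega_{s^2}|\xi\rangle-|\xi\rangle$ accumulate at $s=0$, so this function
vanishes identically. This completes the proof of (ii).

\subsection{Proof of the improvement of the MPUR}

Separating the component along $|\xi_\perp\rangle$ in $A|\xi\rangle$ and
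$B|\xi\rangle$, we have
\begin{align}
S&=|a_\perp|^2+|b_\perp|^2+\Var(A')+\Var(B'),\label{eq:split}\\
\langle[A,B]\rangle&=\langle[A',B']\rangle+a_\perp b_\perp^*-b_\perp a_\perp^* .
\label{eq:splitC}
\end{align}
The sum $\Var(A')+\Var(B')$ is at least $|\langle[A',B']\rangle|$ by
Eq.~(\ref{eq:MPid}), and at least $\langle W_t'\rangle$ by the CLUR. Hence
$S\ge L_3$. Next,
\begin{equation}
|a_\perp\pm ib_\perp|^2=|a_\perp|^2+|b_\perp|^2
\mp i(a_\perp b_\perp^*-b_\perp a_\perp^*).
\end{equation}
Combining this with Eq.~(\ref{eq:splitC}) gives
\begin{equation}
L_2=|a_\perp|^2+|b_\perp|^2+|\langle[A',B']\rangle| .
\end{equation}
The parallelogram law gives $L_1\le|a_\perp|^2+|b_\perp|^2\le L_2$. Comparing
with the definition of $L_3$ proves (iv).

\section{Converse of the uncertainty relation}
\label{sec:converse}

The CLUR shows that loops of commutators determine $m$. We now show that $m$
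cannot be large unless the ordinary commutator is large on average. For all
Hermitian $n\times n$ matrices $A$ and $B$,
\begin{equation}
m\le8v,\qquad v=\frac1n\tr|[A,B]| .
\label{eq:converse}
\end{equation}
Thus every valid state-independent bound on the sum of the variances, by
whatever method it is obtained, is at most $8v$.

An eigenvector of $A+iB$ in Eq.~(\ref{eq:MPid}) gives the elementary estimate
$m\le\|[A,B]\|$. That argument cannot give Eq.~(\ref{eq:converse}), because the
eigenvectors may lie where the commutator is largest. For averaged norms, the
closest result we know is that of Bansil and Kachkovskiy \cite{BK}. They
approximate $A$ and $B$ by commuting matrices, and their theorem implies
$m\le24\,(n^{-1/2}\|[A,B]\|_2)^{2/3}$ when $\|A\|,\|B\|\le1$. They obtain a whole
basis of approximate common eigenvectors, whereas we obtain one such vector. For
that purpose, Eq.~(\ref{eq:converse}) raises the exponent to $1$, uses the
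smaller normalized trace norm, and needs no bound on $\|A\|$ or $\|B\|$.

We may assume $m>0$. Put $V=|[A,B]|$ and, for $\mu>0$,
\begin{equation}
\Phi(\mu)=\frac{\mu^2}{\pi n}\int_{\mathbb R^2}\tr\,(H(z)+V+\mu)^{-2}\,d^2z .
\label{eq:Phi}
\end{equation}
The main step is to show that $\Phi$ is convex. For this we regard $\mu$ as the
squared distance from the plane in two additional dimensions.

\subsection{Proof of a determinant inequality in four dimensions}

For $x\in\mathbb R^4$ let $X_1=x_1-A$, $X_2=x_2-B$, $X_3=x_3\I$, and
$X_4=x_4\I$. Define
\begin{equation}
D(x)=\sum_{j=1}^4X_j^2+V\ge m\I,\qquad f(x)=\log\det D(x).
\end{equation}
We claim that
\begin{equation}
\nabla^4f\le0,
\label{eq:Osborn}
\end{equation}
where $\nabla^4$ is the square of the Laplacian on $\mathbb R^4$. The matrix $D$
is of the kind that occurs in the construction of instantons by Atiyah,
Drinfeld, Hitchin, and Manin \cite{ADHM}. There, Osborn's formula
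\cite{Osborn,Dorey} identifies $-\nabla^4f$ with a positive multiple of the
squared curvature. The following direct proof needs no gauge theory.

Fix $x$ and put
\begin{equation}
G=D^{-1},\qquad Y_j=G^{1/2}X_jG^{1/2},\qquad K=\sum_jY_j^2,\qquad E=G-K .
\end{equation}
These matrices are Hermitian. With $Y_h=\sum_jh_jY_j$ and $h$ small,
\begin{equation}
f(x+h)-f(x)=\tr\log(\I+2Y_h+|h|^2G).
\end{equation}
The part of degree four in $h$ is
\begin{equation}
-\tfrac12|h|^4\tr G^2+4|h|^2\tr(GY_h^2)-4\tr Y_h^4 .
\end{equation}
We apply
$\nabla^4(h_ih_jh_kh_l)=8(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk})$, which in four dimensions gives $\nabla^4|h|^4=192$ and
$\nabla^4(|h|^2h_jh_k)=48\delta_{jk}$. Then
\begin{align}
-\nabla^4f&=96\tr G^2-192\tr(GK)+64\tr K^2+32\sum_{i,j}\tr(Y_iY_jY_iY_j)\\
&=96\tr E^2-32\sum_{i<j}\|[Y_i,Y_j]\|_2^2 .
\label{eq:bilap}
\end{align}
The second line uses
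$\sum_{i<j}\|[Y_i,Y_j]\|_2^2=\tr K^2-\sum_{i,j}\tr(Y_iY_jY_iY_j)$.

To compare the two terms in Eq.~(\ref{eq:bilap}), let $\tau_c=i\sigma_c$ for
$c=1,2,3$, where $\sigma_c$ are the Pauli matrices, and let $\tau_4=\I$. The
operator $Z=\sum_j\tau_j\otimes X_j$ satisfies
\begin{equation}
Z^\dagger Z=\I\otimes\sum_jX_j^2+\sigma_3\otimes i[A,B]\le\I\otimes D,
\end{equation}
because $\pm i[A,B]\le V$. Hence $Z(\I\otimes G^{1/2})$ is a contraction. So is
its adjoint, which means that $Z(\I\otimes G)Z^\dagger\le\I\otimes\I$.
Multiplying on both sides by $\I\otimes G^{1/2}$, we obtain
\begin{equation}
0\le\Pi:=\I\otimes G-\Big(\sum_j\tau_j\otimes Y_j\Big)
\Big(\sum_j\tau_j\otimes Y_j\Big)^{\!\dagger}
=\I\otimes E-\sum_{c=1}^3\sigma_c\otimes F_c .
\end{equation}
Here $F_c=i([Y_a,Y_b]+[Y_c,Y_4])$, with $(a,b,c)$ a cyclic permutation of
$(1,2,3)$. Since $\sum_c\sigma_c\sigma_a\sigma_c=-\sigma_a$, the operator
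\begin{equation}
\widetilde\Pi=\sum_c(\sigma_c\otimes\I)\,\Pi\,(\sigma_c\otimes\I)
=3\,\I\otimes E+\sum_c\sigma_c\otimes F_c
\end{equation}
is also positive semidefinite. Therefore
\begin{equation}
0\le\tfrac12\tr(\Pi\widetilde\Pi)=3\tr E^2-\sum_c\tr F_c^2 .
\label{eq:purity}
\end{equation}
On the other hand,
\begin{equation}
\sum_c\tr F_c^2=\sum_{i<j}\|[Y_i,Y_j]\|_2^2
-2\tr\Big(\sum_{\rm cyclic}\big[[Y_a,Y_b],Y_c\big]\,Y_4\Big),
\end{equation}
and the last term vanishes by the Jacobi identity. Equations (\ref{eq:bilap})
and (\ref{eq:purity}) now give Eq.~(\ref{eq:Osborn}).

\subsection{Proof of the upper bound}

Write $z=(x_1,x_2)$, $w=(x_3,x_4)$, and $\mu=|w|^2$, so that $D=H(z)+V+\mu$. On
functions of $\mu$ we have $\nabla_w^2=4\partial_\mu\mu\partial_\mu$ and
$\nabla_w^4=16\partial_\mu^2\mu^2\partial_\mu^2$. Since
$\partial_\mu^2f=-\tr G^2$,
\begin{equation}
\nabla^4f=\nabla_z^2\big(\nabla_z^2f+2\nabla_w^2f\big)
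-16\,\partial_\mu^2\big(\mu^2\tr G^2\big).
\label{eq:splitlap}
\end{equation}
For fixed $w$ and large $|z|$, we have $\|G\|=O(|z|^{-2})$ and
$\|X_j\|=O(|z|)$. From $\partial_jf=2\tr(GX_j)$ and $\partial_jG=-2GX_jG$ it
follows that all third derivatives of $f$ are $O(|z|^{-3})$. By the divergence
theorem, the first term on the right of Eq.~(\ref{eq:splitlap}) integrates to
zero over the $z$ plane. The same decay of $G$ allows us to differentiate
Eq.~(\ref{eq:Phi}) under the integral. Thus Eq.~(\ref{eq:Osborn}) implies
\begin{equation}
\Phi''(\mu)\ge0\qquad(\mu>0).
\label{eq:convex}
\end{equation}

Next we find the behavior of $\Phi$ for large $\mu$. Put $\epsilon=\mu^{-1/2}$,
$z=\zeta/\epsilon$, $r=1+|\zeta|^2$, and
\begin{equation}
T=-2\epsilon(\zeta_1A+\zeta_2B)+\epsilon^2(A^2+B^2+V).
\end{equation}
Then $\Phi=(\mu/\pi n)\int\tr(r+T)^{-2}d^2\zeta$. Since
$\|T\|=O(\epsilon r^{1/2})$, we have, uniformly in $\zeta$,
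\begin{equation}
\tr(r+T)^{-2}=nr^{-2}-2r^{-3}\tr T+3r^{-4}\tr T^2+O(\epsilon^3r^{-7/2}).
\end{equation}
The terms odd in $\zeta$ integrate to zero. The integrals of $r^{-2}$, $r^{-3}$,
and $|\zeta|^2r^{-4}$ over the plane are $\pi$, $\pi/2$, and $\pi/6$. Hence
\begin{equation}
\int\tr(r+T)^{-2}d^2\zeta
=\pi n-\pi\epsilon^2\tr(A^2+B^2+V)+\pi\epsilon^2\tr(A^2+B^2)+O(\epsilon^3),
\end{equation}
that is, $\Phi(\mu)=\mu-v+O(\mu^{-1/2})$.

A convex function that tends to zero at $+\infty$ is nonnegative and
nonincreasing. Applying this to $\Phi(\mu)-\mu+v$, we conclude that
\begin{equation}
\Phi(\mu)\ge\mu-v,\qquad\Phi'(\mu)\le1\qquad(\mu>0).
\label{eq:two}
\end{equation}
Finally, every eigenvalue $\lambda$ of $H(z)+V$ is at least $m$, so
\begin{equation}
\mu\frac{\partial}{\partial\mu}\frac{\mu^2}{(\lambda+\mu)^2}
=\frac{2\lambda}{\lambda+\mu}\,\frac{\mu^2}{(\lambda+\mu)^2}
\ge\frac{2m}{m+\mu}\,\frac{\mu^2}{(\lambda+\mu)^2}.
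\end{equation}
We sum over the eigenvalues, integrate over $z$, and set $\mu=m/2$. This gives
$\Phi(m/2)\le(3m/8)\,\Phi'(m/2)$. Together with Eq.~(\ref{eq:two}),
\begin{equation}
\frac m2-v\le\Phi(m/2)\le\frac{3m}8,
\end{equation}
which is Eq.~(\ref{eq:converse}).

\section{Examples: a qubit and a commutator of rank two}
\label{sec:examples}

We first take the example of Ref.~\cite{Maziero}: $A=\sigma_1$, $B=\sigma_3$,
and $|\xi\rangle=2^{-1/2}(|0\rangle+e^{i\alpha}|1\rangle)$, for which
$S=1+\sin^2\alpha$. Here $H(z)=2+|z|^2-2(x\sigma_1+y\sigma_3)$ has eigenvalues
$1+(|z|\pm1)^2$, so $m=1$. Averaging over the direction of $z$ gives
\begin{equation}
\Omega_t=2te^{-2t}\int_0^\infty re^{-tr^2}\cosh(2tr)\,dr\;\I ,
\end{equation}
and an integration by parts leads to
\begin{equation}
W_t=\Big[1-\frac1t\log\big(e^{-t}+\sqrt{\pi t}\,\operatorname{erf}\sqrt t\,\big)\Big]\I .
\end{equation}
At $\alpha=0$ and $\alpha=\pi$ the HRSUR is trivial. The CLUR is positive there
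for every $t$, and it tends to the exact value $S=1$ without any auxiliary
vector. Since $v=2$, this example also shows that the constant in
Eq.~(\ref{eq:converse}) cannot be smaller than $1/2$.

For the second example let $n\ge4$ be even, and let
\begin{equation}
A=\sum_{j=1}^nj\,|j\rangle\langle j|,\qquad
B=\sum_{j-k\ \rm odd}\frac{i}{j-k}\,|j\rangle\langle k| .
\end{equation}
Let $|{\rm e}\rangle$ and $|{\rm o}\rangle$ be the normalized uniform
superpositions of the even and of the odd basis vectors. Then
\begin{equation}
[A,B]=\frac{in}2\big(|{\rm e}\rangle\langle{\rm o}|
+|{\rm o}\rangle\langle{\rm e}|\big).
\end{equation}
The commutator has rank two, and $v=1$.

Nevertheless, $m$ stays away from zero as $n$ grows. The matrix $B$ is a finite
section of the Toeplitz matrix with symbol
$-(\pi/2)\operatorname{sgn}(\sin\theta)$, so $\|B\|\le\pi/2$. Given a pure state
$|\xi\rangle$, let $j$ be an integer nearest to $\langle A\rangle$, and put
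$\delta=(1-|\langle j|\xi\rangle|^2)^{1/2}$. Then $\Var(A)\ge\delta^2/4$. The
$j$th column of $B$ has an off-diagonal entry of modulus one, and
$\|B-\langle B\rangle\|\le\pi$. The triangle inequality therefore gives
\begin{equation}
\sqrt{\Var(B)}\ge\sqrt{1-\delta^2}-\pi\delta .
\end{equation}
If $\delta\ge1/4$, then $\Var(A)\ge1/64$. If $\delta<1/4$, then
$\Var(B)\ge1/64$. Hence $m\ge1/64$ for every even $n$.

This has two consequences. First, the left side of Eq.~(\ref{eq:opt}) increases
with $m$ for $m\ge1/t$, so at $t=640$
\begin{equation}
W_{t}\ge\frac{9-\log10}{640}\,\I\ge\frac1{100}\,\I
\end{equation}
in all these dimensions. By contrast, $\langle[A,B]\rangle$ vanishes on a
subspace of codimension two. Also, $L_1=L_2=0$ when $|\xi\rangle$ and
$|\xi_\perp\rangle$ are basis vectors of the same parity.

Second, for $0<p<1$,
\begin{equation}
\Big(\frac1n\tr|[A,B]|^p\Big)^{1/p}=\Big(\frac2n\Big)^{1/p-1}\longrightarrow0
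\qquad(n\to\infty).
\end{equation}
So Eq.~(\ref{eq:converse}) fails, with any dimension-independent constant, if
the normalized trace norm is replaced by a normalized Schatten quasi-norm of
index $p<1$. The first power of $v$ is forced by rescaling $A$ and $B$ by a
common factor.

\section{Final remarks}
\label{sec:final}

We have proved a lower bound for the sum of two variances that depends only on
commutators. It vanishes exactly when the observables are compatible on the
support of the state, it reaches the optimal state-independent value, and it
strengthens the MPUR. Since the MPUR is an identity for the best auxiliary
vector, the gain in Eq.~(\ref{eq:L3}) necessarily concerns the other choices. We
do not claim that $W_t$ computes $m$ faster than the algorithms of
Refs.~\cite{SDW,SZ}. What it adds is an expression for $m$ through commutators,
together with a bound valid in each state.

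The proofs of Eq.~(\ref{eq:CLUR}) and of properties (ii) and (iii) carry over to
$d$ observables. One integrates over $\mathbb R^d$ with the factor
$(t/\pi)^{d/2}$ and takes $s=d/2m$. The error in Eq.~(\ref{eq:opt}) then becomes
$(d/2t)[1+\log(2tm/d)]$ for $t\ge d/2m$. Our proof of the converse uses a
four-dimensional identity, and we do not know whether a trace-norm bound holds
for arbitrary $d$. For two observables, the best constant in
Eq.~(\ref{eq:converse}) lies between $1/2$ and $8$, and its value remains open.

\end{document}
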